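\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title{A Short Proof of the Lin--Zhou Signing Bound via Random Phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be a signed adjacency matrix of a finite $d$-regular graph, $d\geq2$, and let $r_A$ be the largest root of the mixed determinantal polynomial $\chi[A,-A]$.
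Lin and Zhou proved that $r_A\leq\sqrt{2(d-1)}$ forces
\[
  \rho(A)<\frac{3+\sqrt5}{2}\sqrt{d-1}.
\]
We give a short proof of this theorem.
Like theirs, it compares the second and fourth moments of a measure on the mixed roots.
We conjugate $A$ by a diagonal matrix of random complex phases, so that both moments can be read from the Fourier coefficients of one explicit random vector.
Parseval's identity and one completed square then give the bound.
The proof needs no matrix-valued measure, no transversal compression, and no formula for a fourth matrix moment.
\end{abstract}

\section{Introduction}

The nontrivial eigenvalues of a $d$-regular Ramanujan graph have absolute value at most $2\sqrt{d-1}$, and no infinite family of $d$-regular graphs satisfies a smaller bound~\cite{HLW06}.
One way to look for such graphs is to pass repeatedly to $2$-lifts.
A $2$-lift is encoded by a signing $\sigma$ of the edges, and the eigenvalues that it adds are those of the signed adjacency matrix $A_\sigma$.
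This led to the following conjecture on the spectral radius $\rho(A_\sigma)$.

\begin{conjecture}[Bilu--Linial~\cite{BL06}]
\label{conj:BL}
For $d\geq2$, the edges of any finite $d$-regular graph can be signed so that $\rho(A_\sigma)\leq2\sqrt{d-1}$.
\end{conjecture}

Marcus, Spielman, and Srivastava~\cite{MSS15} settled the bipartite case by controlling the largest eigenvalue.
For general graphs, where the conjecture is now known to fail~\cite{Xu26,Bei26a}, Ravichandran and Srivastava~\cite{RS21} controlled both ends of the spectrum through a single number: the largest root $r_A$ of the polynomial $\chi[A,-A]$ defined in Section~\ref{sec:mixed}.
They found a signing that meets the \emph{mixed-root condition}
\begin{equation}
  r_{A_\sigma}^2\leq2(d-1),
  \label{eq:condition}
\end{equation}
and converted this into $\rho(A_\sigma)\leq2\sqrt{2(d-1)}$ by showing that $\rho(A)\leq2r_A$.
Lin and Zhou~\cite{LZ26} sharpened the conversion, and their result is the subject of this paper.

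\subsection{Our contributions}

We give a simpler proof of the main theorem of~\cite{LZ26}, in its full form.

\begin{theorem}[Two-sided signing bound {\cite[Theorem~1.2]{LZ26}}]
\label{thm:main}
Let $G$ be a finite $d$-regular graph with $d\geq2$.
Then every signing $\sigma$ of $G$ that meets \eqref{eq:condition} has
\[
  \rho(A_\sigma)<\frac{3+\sqrt5}{2}\sqrt{d-1}.
\]
In particular, some signing of $G$ obeys this bound.
\end{theorem}

We deduce it from an inequality that holds for all signings.

\begin{theorem}[Spectral recovery for signings]
\label{thm:recovery}
If $A$ is a signed adjacency matrix of a finite $d$-regular graph with $d\geq2$, then
\begin{equation}
  \left(\rho(A)+\frac{d-1}{\rho(A)}\right)^2<4r_A^2+d-1.
  \label{eq:recovery}
\end{equation}
\end{theorem}

Under \eqref{eq:condition} the right side is at most $9(d-1)$, so the constant $(3+\sqrt5)/2$ appears as the larger solution of $\kappa+1/\kappa=3$.

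\subsection{Technical overview}

Let $Au=\rho u$, where $\rho=\rho(A)$ and $\norm u=1$.
We work with
\[
  M=A-DAD^*,\qquad D=\diag(z_1,\ldots,z_n),
\]
where the $z_i$ are independent and uniform on the unit circle.
Up to scaling, the expected characteristic polynomial of $M$ is $\chi[A,-A]$.
The vector $u$ defines a positive measure on its roots, and the moments of this measure satisfy $m_4\leq4r_A^2m_2$.

Both moments can be expressed through the vector $M^2u$, which involves only the orthonormal functions $1$ and $z_i\bar z_j$ with $i\neq j$.
There is therefore no need to expand $M^4$.
We write the Fourier coefficients of $M^2u$ in terms of the matrix
\[
  C=(\rho I-A)\Bigl(A+\frac d\rho I\Bigr),
\]
which has zero diagonal.
Every term of $m_4$ that involves $C$ then belongs either to a square or to a diagonal entry of a positive semidefinite matrix.
Discarding these leaves a function of $\rho$ and $d$, and \eqref{eq:recovery} follows.

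\subsection{Relation to prior work and recent progress}

The plan of obtaining positive residues from a rank-one perturbation and comparing $m_4$ with $m_2$ is due to Lin and Zhou.
Our Lemmas~\ref{lem:residues} and~\ref{lem:moments} are scalar counterparts of arguments in \cite[Section~3 and Appendix~A.1]{LZ26}, and the positivity used at the end of Section~\ref{sec:fourth} is equivalent to their local triangle bound \cite[Lemma~4.4]{LZ26}.
Inequality \eqref{eq:recovery} is not stated in~\cite{LZ26}, but it also follows from the estimates there.
What is new here is the proof, which is simpler in three places.

First, Lin and Zhou build a matrix-valued measure from a block Fourier transform, the transversal polynomials of~\cite{XXZ23}, and the Hermite--Kakeya--Obreschkoff theorem.
This construction also serves their results on matrix tuples.
For Theorem~\ref{thm:main}, the permutation expansion of a determinant and one scalar rational function suffice.

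Second, they derive an exact formula for the fourth matrix moment by averaging noncommutative products over random cuts \cite[Appendix~A.2]{LZ26}.
They estimate it in four further lemmas, using a weighted Cauchy--Schwarz inequality and a minimization over a signed triangle count \cite[Lemmas~4.2--4.5]{LZ26}.
Lemma~\ref{lem:fourth} replaces all of this, and is the main saving.

Third, our lower bound for $m_4$ comes with $m_2$ factored out of its main term, so the conclusion is a quadratic inequality that is the same for every $d$.

Averaging a determinant over random conjugations is a basic device in finite free probability~\cite{MSS22}.
The idea of replacing random signs by complex phases to remove cross terms from a second moment appears in the permanent estimator of Karmarkar, Karp, Lipton, Lov\'asz, and Luby~\cite{KKLLL93}.

The existence assertion in Theorem~\ref{thm:main} has since been improved by other methods.
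Building on an algorithm of Jadbabaie, Saberi, and Sra~\cite{JSS26}, Beiruty obtained the coefficients $1+\sqrt2$ and then $\sqrt5$~\cite{Bei26a,Bei26b}.
These results produce particular signings, and do not bound all signings that meet \eqref{eq:condition}.
Indeed, a signing of $K_8$ shows that no coefficient below $(4+\sqrt5)/\sqrt6\approx2.546$ is valid for all such signings \cite[Theorem~1.6]{LZ26}.
We know of no earlier proof of the full theorem other than that in~\cite{LZ26}.

\subsection{Organization}

Section~\ref{sec:background} states the two results that we quote.
Section~\ref{sec:phases} constructs the measure, and Section~\ref{sec:fourth} estimates its moments.
Both theorems are proved in Section~\ref{sec:bounds}, and Section~\ref{sec:conclusion} comments on sharpness.

\section{Notation and polynomial background}
\label{sec:background}

\subsection{Notation}

Throughout, $A=(a_{ij})$ is a signed adjacency matrix of a simple $d$-regular graph on $[n]$, with $d\geq2$.
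Thus $A$ is symmetric, $a_{ij}=\pm1$ when $i$ and $j$ are adjacent, and $a_{ij}=0$ otherwise.
For each standard basis vector $e_i$,
\begin{equation}
  e_i^\top Ae_i=0,\qquad \norm{Ae_i}^2=(A^2)_{ii}=d.
  \label{eq:columns}
\end{equation}
Sums over $i\sim j$ run over \emph{ordered} pairs of adjacent vertices, and sums over $i\neq j$ run over ordered pairs of distinct vertices.
The principal submatrix of $X$ on a set $S$ is $X[S]$, and the empty determinant equals $1$.

\subsection{Mixed determinantal polynomials}
\label{sec:mixed}

For real symmetric $n\times n$ matrices $A_1$ and $A_2$, set
\[
  \chi[A_1,A_2](x):=2^{-n}\sum_{S\subseteq[n]}
  \det\bigl(xI-A_1[S]\bigr)\det\bigl(xI-A_2[S^c]\bigr).
\]
The following standard fact is already implicit in the definition of $r_A$.

\begin{lemma}[Borcea--Br\"and\'en {\cite[Theorem~2.6]{BB08}}]
\label{lem:real-rooted}
For all real symmetric $A_1$ and $A_2$, the polynomial $\chi[A_1,A_2]$ has only real roots.
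\end{lemma}

Replacing $S$ by $S^c$ shows that $\chi[-A,A](x)=\chi[A,-A](x)=(-1)^n\chi[A,-A](-x)$.
Hence $r_{-A}=r_A$, and all roots of $\chi[A,-A]$ lie in $[-r_A,r_A]$.

\subsection{Existence of signings with small mixed roots}

As in~\cite{LZ26}, we quote the next result.
It is used only for the last sentence of Theorem~\ref{thm:main}.

\begin{lemma}[Ravichandran--Srivastava {\cite[Section~7.2]{RS21}}]
\label{lem:RS}
Every finite $d$-regular graph with $d\geq2$ has a signing that meets \eqref{eq:condition}.
\end{lemma}

\section{Random phases and positive residues}
\label{sec:phases}

Let $z_1,\ldots,z_n$ be independent and uniform on the unit circle.
The constant $1$ and the functions $z_i\bar z_j$, $i\neq j$, are distinct characters of the torus, so they are orthonormal.
Fix a unit vector $u\in\R^n$, and put
\begin{gather*}
  D:=\diag(z_1,\ldots,z_n),\qquad M:=A-DAD^*,\\
  p(x):=\E\det(xI-M),\qquad g(x):=\E\,u^\top\adj(xI-M)\,u.
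\end{gather*}
The matrix $M$ is Hermitian, and $p$ and $g$ are real monic polynomials of degrees $n$ and $n-1$.

\begin{lemma}[Positive residues]
\label{lem:residues}
There are finitely many points $\lambda\in[-2r_A,2r_A]$ and weights $\mu_\lambda>0$ such that
\[
  \frac{g(x)}{p(x)}=\sum_\lambda\frac{\mu_\lambda}{x-\lambda}.
\]
\end{lemma}

\begin{proof}
For fixed matrices $X$ and $Y$, the permutation expansion reads
\[
  \det(X+DYD^*)=\sum_{S\subseteq[n]}\sum_\pi\operatorname{sgn}(\pi)
  \prod_{i\in S}X_{i\pi(i)}\prod_{i\notin S}z_i\bar z_{\pi(i)}Y_{i\pi(i)}.
\]
The product of the phases is $1$ if $\pi(S)=S$, and has mean zero otherwise.
So the expectation is $\sum_S\det X[S]\det Y[S^c]$.
For real $t$, take $X=\frac x2I-A-tuu^\top$ and $Y=\frac x2I+A$.
With the matrix determinant lemma, this gives
\[
  p(x)-tg(x)=\E\det(xI-M-tuu^\top)=2^n\chi[A+tuu^\top,-A](x/2).
\]
By Lemma~\ref{lem:real-rooted}, $p-tg$ is real-rooted.
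The case $t=0$ places the roots of $p$ in $[-2r_A,2r_A]$.

It follows that $f=g/p$ is holomorphic on the open upper half-plane and takes no nonzero real value $1/t$ there.
Its image is open and connected, so it misses $0$ too and lies on one side of the real axis.
This is the lower side, because $xf(x)\to1$ at infinity.
Suppose that $f$ has a pole at $\lambda$ with leading term $\mu(x-\lambda)^{-k}$; here $\mu$ is real.
Approaching $\lambda$ along the ray of angle $\theta$ gives $\mu\sin k\theta\geq0$ for every $\theta\in(0,\pi)$.
Hence $k=1$ and $\mu>0$, and the partial fraction expansion of $f$ has the stated form.
\end{proof}

The moments $m_k:=\sum_\lambda\mu_\lambda\lambda^k$ therefore satisfy
\begin{equation}
  m_4\leq4r_A^2\,m_2.
  \label{eq:support}
\end{equation}

\begin{lemma}[Moments in terms of $M^2u$]
\label{lem:moments}
With $\varphi:=\sum_{i\sim j}\bar z_iz_j$, we have
\[
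  m_2=\E\,u^\top M^2u,\qquad
  m_4=\E\norm{M^2u}^2+\E\bigl[\varphi\,u^\top M^2u\bigr].
\]
\end{lemma}

\begin{proof}
Since $D^*MD=-M^\top$, the polynomial $\det(I-yM)$ is even in $y$.
Its coefficient of $y^2$ is
$-\frac12\tr M^2=-\frac12\sum_{i\sim j}|1-z_i\bar z_j|^2=\varphi-nd$.
As $\E\varphi=0$, we get
\[
  L(y):=\frac{\det(I-yM)}{\E\det(I-yM)}=1+\varphi y^2+O(y^4),
  \qquad \E L(y)=1.
\]
By Lemma~\ref{lem:residues}, for small $y\neq0$,
\[
  \sum_{k\geq0}m_ky^k=\frac{g(1/y)}{y\,p(1/y)}
  =\E\bigl[L(y)\,u^\top(I-yM)^{-1}u\bigr]
  =1+\sum_{k\geq1}y^k\,\E\bigl[L(y)\,u^\top M^ku\bigr].
\]
All expansions are uniform in the phases because $M$ is bounded.
Now compare the coefficients of $y^2$ and $y^4$, and use $u^\top M^4u=\norm{M^2u}^2$.
\end{proof}

\section{Second and fourth moments of graph signings}
\label{sec:fourth}

Write $\rho=\rho(A)>0$.
Neither $\rho$ nor $r_A$ changes when $A$ is negated, so we may assume that $\rho$ is an eigenvalue of $A$.
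From now on, $u$ is a real unit vector with $Au=\rho u$.

\begin{lemma}[Moments at a top eigenvector]
\label{lem:fourth}
With $\beta:=d/\rho$, we have
\[
  m_2=\rho^2+d,\qquad m_4\geq m_2\,(m_2+\beta^2-1)-\frac d4.
\]
\end{lemma}

\begin{proof}
Define
\[
  C=(c_{ij}):=(\rho I-A)(A+\beta I)=dI+(\rho-\beta)A-A^2.
\]
By \eqref{eq:columns}, $C$ has zero diagonal.
Put $T=DAD^*$, so that $DCD^*=dI+(\rho-\beta)T-T^2$.
Then
\begin{align*}
  M^2u&=\rho^2u-\rho Tu-ATu+T^2u\\
      &=(\rho^2+d)u-DCD^*u-(A+\beta I)Tu\\
      &=(\rho^2+d)u-\sum_{i\neq j}z_i\bar z_j\,v_{ij},
  \qquad\text{where}\quad
  v_{ij}:=u_j\bigl((c_{ij}+\beta a_{ij})e_i+a_{ij}Ae_i\bigr).
\end{align*}
Insert this expansion into Lemma~\ref{lem:moments}.
Orthonormality gives $m_2=\rho^2+d$ and
\begin{equation}
  m_4=m_2^2+\sum_{i\neq j}\norm{v_{ij}}^2-\sum_{i\sim j}u^\top v_{ij}
  \geq m_2^2+\sum_{i\sim j}\bigl(\norm{v_{ij}}^2-u^\top v_{ij}\bigr).
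  \label{eq:parseval}
\end{equation}
For $i\sim j$ we have $a_{ij}^2=1$, so \eqref{eq:columns} and $Au=\rho u$ yield
\begin{align*}
  \norm{v_{ij}}^2-u^\top v_{ij}
  &=u_j^2\bigl((c_{ij}+\beta a_{ij})^2+d\bigr)
    -u_iu_j\bigl(c_{ij}+(\beta+\rho)a_{ij}\bigr)\\
  &=\Bigl(u_jc_{ij}-\frac{u_i}2\Bigr)^2+2\beta u_j^2a_{ij}c_{ij}
    +\Bigl[(\beta^2+d)u_j^2-(\beta+\rho)a_{ij}u_iu_j-\frac{u_i^2}4\Bigr].
\end{align*}
The first term is nonnegative.
The second has a nonnegative sum over $i$ for each $j$: since $c_{jj}=0$ and $\rho I-A$ is positive semidefinite,
\[
  \sum_ia_{ij}c_{ij}=\bigl((A+\beta I)C\bigr)_{jj}
  =\bigl((A+\beta I)(\rho I-A)(A+\beta I)\bigr)_{jj}\geq0.
\]
Finally, $\sum_{i\sim j}u_i^2=\sum_{i\sim j}u_j^2=d$ and $\sum_{i\sim j}a_{ij}u_iu_j=\rho$.
As $\beta\rho=d$, the bracketed terms add up to
\[
  (\beta^2+d)d-(\beta+\rho)\rho-\frac d4=(\rho^2+d)(\beta^2-1)-\frac d4.
\]
Together with \eqref{eq:parseval}, this is the claimed bound.
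\end{proof}

\section{The two-sided bound for graph signings}
\label{sec:bounds}

\begin{proof}[Proof of Theorem~\ref{thm:recovery}]
Combine \eqref{eq:support} with Lemma~\ref{lem:fourth}.
Since $m_2>\rho^2$ and $d^2-d/4>(d-1)^2$,
\[
  4r_A^2\geq\frac{m_4}{m_2}
  \geq\rho^2+d-1+\frac{d^2}{\rho^2}-\frac{d}{4m_2}
  >\rho^2+(d-1)+\frac{(d-1)^2}{\rho^2}.
\]
Adding $d-1$ to both sides gives \eqref{eq:recovery}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma$ meet \eqref{eq:condition}, and put $\kappa=\rho(A_\sigma)/\sqrt{d-1}$.
Theorem~\ref{thm:recovery} gives $(\kappa+1/\kappa)^2<9$.
Thus $\kappa^2-3\kappa+1<0$, and so $\kappa<(3+\sqrt5)/2$.
At least one such $\sigma$ exists by Lemma~\ref{lem:RS}.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

Inequality \eqref{eq:recovery} is nearly an equality for the all-positive signing of $K_{d+1}$.
There $\rho(A)=d$ and $M$ has rank at most two, so $p(x)=x^{d-1}\bigl(x^2-d(d+1)\bigr)$ and $4r_A^2=d(d+1)$.
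The two sides of \eqref{eq:recovery} then differ by $(2d-1)/d^2$.
This does not show that Theorem~\ref{thm:main} is sharp, because these signings violate \eqref{eq:condition} once $d\geq6$.
The question of Lin and Zhou about the best constant, which lies between $(4+\sqrt5)/\sqrt6$ and $(3+\sqrt5)/2$, is left open by our argument.

\section*{Statement on AI Usage}

The proof was developed, and this paper written, by an AI system working from~\cite{LZ26}.
No step relies on machine computation.

\end{document}
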